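\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title{Uniruledness of the moduli spaces $\Mb_{12,8}$, $\Mb_{13,7}$ and $\Mb_{14,5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the moduli space $\Mb_{g,n}$ of stable pointed curves is uniruled for $g=12$ and $n\leq 8$, for $g=13$ and $n\leq 7$, and for $g=14$ and $n\leq 5$. We degenerate to curves of genus $11$ on a K3 surface $S$, modified along a subscheme of length $2$, $3$ or $4$. The canonical class is then shown not to be pseudoeffective by a slope computation on the Hilbert schemes of points of $S$.
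\end{abstract}

\section{Introduction and overview of the strategy}

Let $\Mb_{g,n}$ be the moduli space of stable $n$-pointed complex curves of genus $g\geq 2$. If it is uniruled and $n\geq 1$, so is $\Mb_{g,n-1}$, because the general fibre of the forgetful map has genus $g$ (we are concerned with $g\geq 3$). One would therefore like to know, in each genus, the largest $n$ for which $\Mb_{g,n}$ is uniruled.

In genus at least $12$ the general curve does not lie on a K3 surface, and the known results mostly come from pencils on surfaces of general type. In this way Benzo \cite{Ben} proved that $\Mb_{12,5}$, $\Mb_{13,3}$ and $\Mb_{15,2}$ are uniruled. Agostini and Barros \cite{AB} extended the range to $\Mb_{12,7}$, $\Mb_{13,4}$ and $\Mb_{14,3}$, and bounded the Kodaira dimension of $\Mb_{12,8}$ from above. Recently Farkas and Verra \cite{FV2} proved that $\Mb_{16}$ is uniruled. In the opposite direction, $\Mb_{12,10}$, $\Mb_{13,9}$ and $\Mb_{14,10}$ are of general type, by \cite{Ka}, \cite{FJP} and \cite{F} respectively. The table compares these results with ours.

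\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$g$ & 12 & 13 & 14\\ \hline
uniruled by \cite{Ben} and earlier work & $n\leq 5$ & $n\leq 3$ & $n\leq 2$\\ \hline
uniruled by \cite{AB} & $n\leq 7$ & $n\leq 4$ & $n\leq 3$\\ \hline
uniruled by Theorem \ref{main} & $n\leq 8$ & $n\leq 7$ & $n\leq 5$\\ \hline
of general type by \cite{Ka,FJP,F} & $n\geq 10$ & $n\geq 9$ & $n\geq 10$\\ \hline
\end{tabular}
\end{center}

\begin{teo}\label{main}
The spaces $\Mb_{12,n}$ with $n\leq 8$, $\Mb_{13,n}$ with $n\leq 7$, and $\Mb_{14,n}$ with $n\leq 5$ are uniruled.
\end{teo}

In genus $12$ and in genus $13$ the last two rows of the table miss a single value of $n$. We do not prove that our bounds are optimal, and we obtain nothing new in genus $15$; see Remark \ref{limits}.

By \cite{BDPP} it is enough to show that the canonical class is not pseudoeffective. Testing it on curves which lie in the boundary is an idea of Chang and Ran \cite{CR}, also used in \cite{AB} and \cite{FV2}. We test it on families of higher dimension. Fix a K3 surface $S$ of genus $11$ and a set $D\subset S$ of $d$ points, which will be marked points. Let $Z$ vary in the Hilbert scheme $S^{[r]}$, and let $C'$ be a hyperplane section of $S$ containing $D\cup Z$. We raise the genus of $C'$ to $10+r$ as follows.

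\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$(g,n)$ & $r$ & $d$ & modification of $C'$\\ \hline
$(12,8)$ & 2 & 8 & pinch $Z$ to a point\\ \hline
$(13,7)$ & 3 & 6 & glue along $Z$ a line carrying one more marked point\\ \hline
$(14,5)$ & 4 & 5 & glue along $Z$ a conic\\ \hline
\end{tabular}
\end{center}

As $S$ and $D$ vary, these curves fill a boundary stratum of codimension $1$, $3$ or $4$. The collisions of points of $Z$ contribute negatively to the canonical class, and this is the source of the improvement. In the last two cases a pluricanonical form may vanish along the stratum, so we also show that the conormal bundle of the stratum is negative.

Section \ref{background} collects the results we quote. Section \ref{proofmain} proves Theorem \ref{main} assuming two statements about sheaves on $S^{[3]}$ and $S^{[4]}$. These are proved in Sections \ref{semistability} and \ref{nonpsef}, using the rational curves studied in Section \ref{rationalcurves}.

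\section{Background material}\label{background}

The ground field is $\mathbb C$, and $\PP(\EE)$ denotes the space of rank one quotients of $\EE$. We use the same additive notation for a line bundle, its class and its pull-backs. An open set is \emph{big} if its complement has codimension at least $2$. A vector bundle on a big open subset of a smooth variety is identified with its reflexive extension.

\begin{teo}[\cite{BDPP}]\label{bdpp}
On a smooth projective variety the pseudoeffective cone is dual to the closed cone of movable curves. The variety is uniruled if and only if its canonical class is not pseudoeffective.
\end{teo}

A movable class $\gamma$ defines a slope $c_1(\EE)\cdot\gamma/\operatorname{rk}\EE$ on torsion-free sheaves. Every such sheaf has a unique maximal destabilizing subsheaf, whose slope is denoted by $\mu^{\max}(\EE)$. The function $\mu^{\max}$ is additive on reflexive tensor products (\cite{CP}, \cite[Theorem 4.2]{GKP}). Consequently, if $\EE_i$ are vector bundles on a big open set, $\Theta$ is a line bundle and $\Theta\otimes\bigotimes_i\Sym^{a_i}\EE_i$ has a nonzero section, then
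\begin{equation}\label{slope}
\Theta\cdot\gamma+\sum_i a_i\,\mu^{\max}(\EE_i)\geq 0 .
\end{equation}
We also need the following standard fact, used in a similar way in \cite{FV1} and \cite{FV2}.

\begin{lem}\label{subtract}
Let $E$ be a prime divisor on a smooth projective variety. Let $\beta$ be a curve class with $E\cdot\beta<0$ which is nonnegative on all other prime divisors. If $\Theta$ is pseudoeffective and $\Theta\cdot\beta<0$, then $\Theta-\frac{\Theta\cdot\beta}{E\cdot\beta}E$ is pseudoeffective.
\end{lem}
\begin{proof}
The multiplicity of $E$ in an effective $\mathbb Q$-divisor $\Theta'$ is at least $(\Theta'\cdot\beta)/(E\cdot\beta)$. Let the class of $\Theta'$ tend to $\Theta$.
\end{proof}

From now on $(S,H)$ is a very general primitively polarized K3 surface of genus $11$. Thus $\Pic(S)=\mathbb ZH$, $H^2=20$, $h^0(H)=12$, and every member of $|H|$ is integral. Every subscheme of length at most $4$ imposes independent conditions on $|H|$, by \cite[Theorem 1.1]{Kn}.

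\begin{teo}[\cite{MM}, \cite{Mu}]\label{mukai}
The map $(S,C)\mapsto[C]$, from the moduli space of K3 surfaces of genus $11$ with a smooth curve $C\in|H|$ to $\mathcal M_{11}$, is birational.
\end{teo}

The cokernel of the differential of this map is $H^2(S,T_S(-H))$, see \cite[Section 5]{Bea}. Hence for general $S$
\begin{equation}\label{vanishing}
H^2(S,T_S(-H))=0 .
\end{equation}

Let $r\in\{2,3,4\}$ and $X=S^{[r]}$. Then $\Pic(X)=\mathbb ZH\oplus\mathbb Z\delta$, where $2\delta$ is the class of the divisor of nonreduced subschemes. The Beauville--Bogomolov form is $q(xH+y\delta)=20x^2-2(r-1)y^2$. By the Fujiki relation, the product of $2r$ divisor classes is the sum, over all partitions of them into $r$ pairs, of the product of the values of $q$ on the pairs. We write $(x,y)$ for the curve class of degree $x$ on $H$ and $y$ on $\delta$. Put
\[
L_2=H-3\delta,\qquad L_3=9H-20\delta,\qquad L_4=11H-20\delta .
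\]
The next proposition is a special case of results of Bayer and Macr\`i \cite{BM} and of Meachan, Mongardi and Yoshioka \cite{MMY}.

\begin{prop}\label{hilb}
\begin{itemize}
\item[(i)] The class $L_r$ is nef. In particular the curve classes $(10,3)$ on $S^{[2]}$ and $(11,6)$ on $S^{[4]}$ are movable.
\item[(ii)] For $r=3,4$ there are a K3 surface $\widehat S$ and an isomorphism $X\cong\widehat S^{[r]}$ under which $L_r$ defines the Hilbert--Chow morphism of $\widehat S^{[r]}$. The exceptional divisor $E$ of this morphism has class $2W$, where
\[
W=4H-9\delta\quad(r=3),\qquad W=6H-11\delta\quad(r=4).
\]
A general fibre $\ell\cong\PP^1$ of $E$ over its image has class $(20,2r+3)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $v=(1,0,1-r)$. By \cite[Theorem 12.1]{BM}, the nef cone is a chamber of the decomposition of the positive cone by the hyperplanes orthogonal to the Mukai vectors $a$ with $a^2\geq-2$ and $|(v,a)|\leq r-1$. For $a=(x,-yH,z)$ put $b=z+(r-1)x$. The class $H-t\delta$ lies on the wall of $a$ when $tb=20y$, and
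\[
b^2-40(r-1)y^2=(v,a)^2-2(r-1)a^2\leq(r-1)(r+3).
\]
For a wall strictly between $H$ and $L_r$ we may assume $y\geq1$. Then $3b\geq 20y+1$, $b\geq 9y+1$ or $b\geq 11y+1$, for $r=2,3,4$ respectively. The left side is then at least $9$, $20$ or $24$, while the right side is $5$, $12$ or $21$. As $q(L_r)>0$, it follows that $L_r$ is nef. The movable class $L_r^{2r-1}$ is a positive multiple of $(q(L_r,H),q(L_r,\delta))$, which proves (i).

For $r=3,4$ the vector $w=(2,-H,5)$ satisfies $w^2=0$ and $(v,w)=\pm1$, and its wall contains $L_r$. Such a wall gives a divisorial contraction \cite[Theorem 5.7]{BM}, so the nef and movable cones of divisors of $X$ agree. Let $\widehat S$ be the moduli space of stable sheaves on $S$ with Mukai vector $(2,H,5)$. It is a K3 surface not isomorphic to $S$ \cite{HLOY}. Since $2(r-1)-5=\pm1$, the variety $\widehat S^{[r]}$ is birational to $X$ by \cite[Proposition 2.2]{MMY}, and hence isomorphic to $X$. Its Hilbert--Chow morphism is not that of $S^{[r]}$, because a symmetric product determines the surface. So it is defined by $L_r$. The class $W$ is determined by $q(W,L_r)=0$, $q(W)=2-2r$ and effectivity of $2W$. The class of $\ell$ is determined by $L_r\cdot\ell=0$ and $W\cdot\ell=-1$.
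\end{proof}

Let $\pi:\ZZ\to X$ be the universal subscheme and let $T=(\pi_*\OO_\ZZ/\OO_X)^\vee$. This is a vector bundle of rank $r-1$ with $c_1(T)=\delta$. The structure theorem for covers of low degree reads as follows.

\begin{teo}[\cite{Mir}, \cite{CE}]\label{covers}
Let $r=3,4$ and let $\xi=\OO_{\PP(T)}(1)$. Over the locus where $\pi$ is Gorenstein, $\ZZ$ embeds in $\PP(T)$ with $\xi|_\ZZ=\omega_\pi$. If $r=3$, then $\ZZ$ is a divisor of class $3\xi-\delta$. If $r=4$, then $\ZZ$ is the base scheme of the pencils of conics given by a rank two subbundle $F\subset\Sym^2T$ with $c_1(F)=\delta$.
\end{teo}

For a set $D\subset S$ of $d$ points we define
\[
M=M_D=\ker\big(H^0(\mathcal I_D(H))\otimes\OO_X\to\pi_*H\big),\qquad
G=\pi_*(H\otimes\omega_\pi^{-2}),
\]
the latter over the Gorenstein locus.

\begin{lem}\label{independent}
Let $r+d\leq 11$ and let $B\subset X$ be a complete curve. For general $D$, every $Z\in B$ is disjoint from $D$, and $Z\cup D$ imposes independent conditions on $|H|$.
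\end{lem}
\begin{proof}
Choose the points of $D$ one at a time. The span of $Z$ and of the points already chosen has codimension at least $2$ in $\PP^{11}$. It meets $S$ in a finite set, since hyperplane sections are integral. As $Z$ moves in $B$ these sets sweep out at most a curve, which the next point can avoid.
\end{proof}

Let $D$ be very general. Let $X^\circ\subset X$ be the set of subschemes $Z$ which are supported at $r-1$ or more points and satisfy the conclusion of the lemma. Taking for $B$ a complete intersection of ample divisors, we see that $X^\circ$ is big. On $X^\circ$ the sheaves $M$ and $G$ are vector bundles of ranks $12-r-d$ and $r$. We have $c_1(\pi_*\Theta)=\pi_*c_1(\Theta)-\delta$ for a line bundle $\Theta$ on $\ZZ$, and $\pi_*c_1(\omega_\pi)=2\delta$. Therefore
\begin{equation}\label{c1}
c_1(M^\vee)=H-\delta,\qquad c_1(G)=H-5\delta .
\end{equation}

\section{Proof of the main theorem}\label{proofmain}

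The following two statements are proved in Sections \ref{semistability} and \ref{nonpsef}, independently of this section.

\begin{prop}\label{ss}
\begin{itemize}
\item[(i)] For $(r,d)=(3,6)$, the pull-backs of $M^\vee$ and $G$ to $\PP(T)$ are semistable with respect to every movable class.
\item[(ii)] For $(r,d)=(4,5)$, the sheaves $M^\vee$, $F^\vee$ and $G$ are semistable with respect to the class $(11,6)$.
\end{itemize}
\end{prop}

\begin{prop}\label{np}
For $r=3$, the class $\xi+2H-5\delta$ on $\PP(T)$ is not pseudoeffective.
\end{prop}

We begin with a general criterion. Let $\UU_g$ be the stack of connected reduced projective curves of arithmetic genus $g\geq3$ with planar singularities and nef dualizing sheaf. It is smooth and irreducible. The curves whose only singularity is at most one node are stable, and they form a big open substack.

Let $\UU_{g,n}$ be the $n$-th fibre power of the universal curve over $\UU_g$. It is irreducible, and it is normal because it is a local complete intersection which is smooth in codimension one. It is smooth wherever the $n$ points are distinct, because the versal deformation of a planar singularity has smooth total space. It carries the Hodge line bundle $\lambda$, the Deligne pairing $\kappa=\langle\omega,\omega\rangle$, and the relative dualizing sheaves $\omega_1,\dots,\omega_n$ of the factors. Put
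\[
K=2\kappa-11\lambda+\sum_i\omega_i,\qquad A=\kappa+\sum_i\omega_i .
\]

\begin{lem}\label{sections}
If $\Mb_{g,n}$ is not uniruled, then for every rational $\epsilon>0$ some positive multiple of $K+\epsilon A$ has a nonzero section on $\UU_{g,n}$.
\end{lem}
\begin{proof}
Consider the part of $\UU_{g,n}$ lying over the stack of stable curves. By Mumford's relation the boundary of the latter stack has class $12\lambda-\kappa$, so its canonical class is $13\lambda-2(12\lambda-\kappa)$. Hence $K$ is the canonical class of this part of $\UU_{g,n}$. Its coarse space is projective and birational to $\Mb_{g,n}$, and $A$ is ample on it.

By Theorem \ref{bdpp}, on a resolution of the coarse space the sum of the canonical class and $\epsilon A$ is big. A section of a multiple of this sum gives a section of the same multiple of $K+\epsilon A$ over the stable locus. By normality it extends to $\UU_{g,n}$.
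\end{proof}

\begin{teo}\label{criterion}
Let $\GG$ be a smooth irreducible stack with an unramified morphism to the smooth locus of $\UU_{g,n}$, and let $\NN$ be its conormal bundle. Let $Y_t\to\GG$ be an irreducible family of varieties which dominates $\GG$. Suppose that for very general $t$ there is a rational $\epsilon>0$ such that
\[
H^0\big(Y_t,\OO(k(K+\epsilon A))\otimes\Sym^m\NN\big)=0
\]
for all $m\geq0$ and all $k>0$ with $k,k\epsilon\in\mathbb Z$. Then $\Mb_{g,n}$ is uniruled.
\end{teo}
\begin{proof}
Otherwise choose a section $f_\epsilon$ as in Lemma \ref{sections} for each rational $\epsilon>0$. Locally $\GG$ is a smooth closed substack of a smooth stack. If $f_\epsilon$ vanishes to order exactly $m$ along $\GG$, its leading term is a nonzero section of $\OO(k(K+\epsilon A))\otimes\Sym^m\NN$ on $\GG$. For very general $t$, none of these countably many leading terms vanishes identically on $Y_t$. This contradicts the hypothesis.
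\end{proof}

For $r=3,4$ let $\GG_r$ be the stack parameterizing the following data:
\begin{itemize}
\item an integral curve $C'$ of arithmetic genus $11$ with planar singularities, and a curve $R$ isomorphic to a reduced conic;
\item a scheme $Z$ of length $r$, embedded in the smooth loci of both $C'$ and $R$, with length at least $2$ on each component of $R$;
\item $d$ distinct smooth points of $C'\smallsetminus Z$.
\end{itemize}
It is smooth and irreducible, of dimension $27+2r+d$. The curve $C=C'\sqcup_ZR$ has genus $10+r$, and it has a singularity of type $A_{2j-1}$ at a point where $Z$ has length $j$. We write $\pi$ for the projection of the universal $Z$ here as well.

\begin{lem}\label{conormal}
The morphism $\GG_r\to\UU_{10+r,d}$ is unramified, with conormal bundle $\pi_*(\omega_{C'}\otimes N_{Z/R}^\vee)$.
\end{lem}
\begin{proof}
At a point where $Z$ has length $j$ the curve $C$ has equation $y(y-x^j)=0$. The miniversal deformation of this singularity is
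\[
y\,(y-x^j-\phi(x))=\psi(x),\qquad \deg\phi\leq j-2,\quad\deg\psi\leq j-1 .
\]
The decomposition into two branches extends exactly over $\psi=0$, and it does so uniquely. A versal deformation of $C$ is smooth over the product of these local deformation spaces. So $\GG_r$ is locally the smooth substack of codimension $r$ on which all the $\psi$ vanish.

Its normal space is $H^0(\mathcal Ext^1(\Omega_C,\OO_C)\otimes\OO_Z)$. In a local embedding of $C$ in a smooth surface, the sheaf appearing here is $\OO(C'+R)|_Z=N_{Z/R}\otimes N_{Z/C'}$. This identification holds in families. It does not depend on the embedding, since on the dense locus where $Z$ is reduced it is the usual one for nodes. Now apply duality for $\pi$ and the formula $\omega_Z=\omega_{C'}\otimes N_{Z/C'}$.
\end{proof}

We now construct the families. Let $(r,d)$ be one of $(2,8)$, $(3,6)$, $(4,5)$. Over $X^\circ$, the bundle $\PP(M^\vee)$ parameterizes pairs $(Z,C')$ with $Z\cup D\subset C'\in|H|$. It has dimension $11-d+r$, and we denote its tautological class by $h$. Let $Y_0$ be the open set where $C'$ is smooth along $Z\cup D$.

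The set $Y_0$ is big. Indeed, the curves through $D$ which are singular at a point of $D$ depend on $9-d$ parameters, and the subschemes $Z\in X^\circ$ on each of them depend on at most $r$. The singular curves through $D$ depend on $10-d$ parameters, and the subschemes $Z\in X^\circ$ on such a curve which meet its singular locus depend on at most $r-1$.

We define a variety $Y\to Y_0$ and a family of curves $C$ over it, marked by $D$.
\begin{itemize}
\item For $r=2$, let $Y=Y_0$. The curve $C$ is defined by the subalgebra $\mathbb C+\mathcal I_Z\subset\OO_{C'}$, so $Z$ is pinched to a node or a cusp.
\item For $r=3$, let $R$ be the fibre of $\PP(T)$ over $Z$ and let $C=C'\sqcup_ZR$. We take $Y=Y_0\times_X\PP(T)$, and the second factor gives a seventh marked point, lying on $R$.
\item For $r=4$, let $Y\subset Y_0\times_X\PP(F^\vee)$ parameterize triples $(Z,C',R)$, where $R$ is a conic of the pencil which is smooth along $Z$. Let $C=C'\sqcup_ZR$. This open set is big: no conic is excluded if $Z$ is reduced, and one is excluded otherwise. We denote by $\eta$ the tautological class of $\PP(F^\vee)$.
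\end{itemize}

\begin{lem}\label{classes}
On $Y$ we have
\[
K=\begin{cases}2H-7\delta,&r=2,\\ \xi+2H-5\delta,&r=3,\\ h+2\eta+2H-3\delta,&r=4.\end{cases}
\]
For $r=2$ we also have $12\lambda-\kappa=82h-H+10\delta$.
\end{lem}
\begin{proof}
The family of curves $C'$ is a divisor of class $H+h$ in $S\times Y$, so $\omega_{C'}=H+h$. It follows that its classes $\lambda$ and $\kappa$ are $12h$ and $60h$, and that $\omega_i=h$ at the points of $D$. From the exact sequence
\[
0\to\OO_C\to\OO_{C'}\oplus\OO_R\to\OO_Z\to0,
\]
in which $R$ is a point when $r=2$, we get $\lambda=12h+\delta$.

The sheaf $\omega_C$ pulls back to $\omega_{C'}(Z)$ on $C'$, and to $\omega_R(Z)$ on $R$ when $r\geq3$. The contribution of $C'$ to $\kappa$ is
\[
60h+\pi_*c_1(\omega_{C'}|_Z)+\pi_*c_1(\omega_\pi)=(60+r)h+H+2\delta .
\]
Let $\kappa_R$ be the contribution of $R$; it is zero for $r=2$. For $r=3$ we have $\omega_R(Z)=(\delta-2\xi)+(3\xi-\delta)=\xi$, so $\kappa_R=\delta$ and $\omega_7=\xi$. For $r=4$ the family of conics has class $2\xi+\eta$ in $\PP(T)$. On it $Z$ is cut out by the quotient $F/\OO(-\eta)$, so
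\begin{equation}\label{ZinR}
\omega_R=-\xi+\delta+\eta,\qquad \OO_R(Z)=2\xi-\delta-\eta .
\end{equation}
Again $\omega_R(Z)=\xi$, and $\kappa_R$ is the push-forward of $\xi^2(2\xi+\eta)$, which is $2\delta+\eta$. In all cases
\[
2\kappa-11\lambda+dh=(2r+d-12)h+2H-7\delta+2\kappa_R,
\]
and the formulas follow.
\end{proof}

Let $\gamma$ be a movable class on $X$ if $r=2,4$, and on $\PP(T)$ if $r=3$. Write a line bundle on $Y$ as $\Theta=ah+b\eta+\Theta_0$, where $\Theta_0$ comes from the variety carrying $\gamma$ and the term $b\eta$ occurs only for $r=4$. Define a linear function by
\[
\mu(\Theta)=a\,\mu^{\max}(M^\vee)+b\,\mu^{\max}(F^\vee)+\Theta_0\cdot\gamma .
\]
Since $Y$ is big in a tower of projective bundles over $X^\circ$, we can push sections forward and apply (\ref{slope}). This gives
\begin{equation}\label{test}
H^0(Y,\Theta\otimes\Sym^mG)\neq0\quad\Longrightarrow\quad\mu(\Theta)+m\,\mu^{\max}(G)\geq0 .
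\end{equation}

\begin{prop}\label{g12}
$\Mb_{12,8}$ is uniruled.
\end{prop}
\begin{proof}
Suppose not. Let $\Delta\subset\UU_{12,8}$ be the preimage of the closure of the locus of irreducible one-nodal curves. It is a prime Cartier divisor, of class $12\lambda-\kappa$ over the locus of integral curves. Divide each section given by Lemma \ref{sections} by the largest possible power of the equation of $\Delta$. For each $\epsilon$ we obtain a section of some $k(K+\epsilon A)-m\Delta$, with $k>0$ and $m\geq0$, which does not vanish identically on $\Delta$.

By Theorem \ref{mukai} the varieties $Y$ with $r=2$ dominate $\Delta$ as $(S,D)$ varies. So all these sections are nonzero on a very general $Y$. Take $\gamma=(10,3)$. Then $\mu(h)\geq 7/2$ by (\ref{c1}), and Lemma \ref{classes} gives
\[
\mu(K)=20-21=-1,\qquad\mu(\Delta)=82\mu(h)+20>0 .
\]
For small $\epsilon$ this contradicts (\ref{test}).
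\end{proof}

\begin{prop}\label{g13}
$\Mb_{13,7}$ is uniruled.
\end{prop}
\begin{proof}
Let $\GG$ be the total space of the universal curve $R$ over $\GG_3$. It is smooth and irreducible, and it is unramified over $\UU_{13,7}$. By Theorem \ref{mukai} the varieties $Y$ with $r=3$ dominate $\GG$. We claim that on $Y$ the conormal bundle of $\GG$ is
\begin{equation}\label{N3}
\NN\cong G(h+\xi).
\end{equation}

Let $\rho:Y\to Y_0$ be the projection, and let $\NN_0$ be the conormal bundle of $\GG_3$, pulled back to $Y_0$. The ideal of $R$ in $C$ is $\OO_{C'}(-Z)$, and its restriction to $R$ is $\omega_{C'}|_Z\otimes\omega_Z^{-1}$. Hence there is an exact sequence
\[
0\to\rho^*\NN_0\to\NN\to\omega_{C'}|_Z\otimes\omega_Z^{-1}\to0 ,
\]
in which the first map is injective because it is an isomorphism away from $Z$. Twisting by $-\xi$ and pushing forward gives $\rho_*(\NN(-\xi))\cong G(h)$. We thus get a map $G(h+\xi)\to\NN$.

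Suppose that $Z=\{u_1,u_2,u_3\}$ is reduced. Near $u_i$ the smoothing parameter is $t_i=xy$, with $R=\{y=0\}$, so $dt_i=x\,dy$ along $R$. Thus $\NN|_R=\bigoplus_i\OO_R(u_i)$, and our map is an isomorphism along $R$.

By Lemma \ref{conormal} and Theorem \ref{covers} we have $c_1(\NN_0)=3h+H-4\delta$. Therefore
\[
c_1(\NN)=(3h+H-4\delta)+(3\xi-\delta)=c_1(G(h+\xi)).
\]
So the determinant of the map is a nonzero regular function on $Y$. Such a function is constant, which proves (\ref{N3}).

By Proposition \ref{np}, Lemma \ref{classes} and Theorem \ref{bdpp}, there is a movable class $\gamma$ on $\PP(T)$ with $\mu(K)<0$. Since $2W$ is effective, $W\cdot\gamma\geq0$. Proposition \ref{ss}(i) and (\ref{c1}) give
\[
\mu^{\max}(G)+\mu(h+\xi)=\Big(\frac{H-5\delta}3+\frac{H-\delta}3+\xi\Big)\cdot\gamma=\mu(K)-\frac13W\cdot\gamma<0 .
\]
Choose $\epsilon>0$ with $\mu(K+\epsilon A)<0$. By (\ref{test}) and (\ref{N3}), Theorem \ref{criterion} applies.
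\end{proof}

\begin{prop}\label{g14}
$\Mb_{14,5}$ is uniruled.
\end{prop}
\begin{proof}
Four general points of the plane have varying cross-ratio on the conics through them. Together with Theorem \ref{mukai}, this shows that the varieties $Y$ with $r=4$ dominate $\GG_4$. By Lemma \ref{conormal} and (\ref{ZinR}), the conormal bundle on $Y$ is $G(h+\eta+\delta)$.

Take $\gamma=(11,6)$. By Proposition \ref{ss}(ii) we have $\mu(h)=5/3$, $\mu(\eta)=-3$ and $\mu^{\max}(G)=-19/4$. Hence
\begin{align*}
\mu(K)&=\frac53-6+22-18=-\frac13,\\
\mu^{\max}(G)+\mu(h+\eta+\delta)&=-\frac{19}4+\frac53-3+6=-\frac1{12}.
\end{align*}
By (\ref{test}), Theorem \ref{criterion} applies for small $\epsilon$.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{g12}, \ref{g13} and \ref{g14} by forgetting marked points.

\begin{oss}\label{limits}
Adding a point to $D$ does not settle the next cases. For $(r,d)=(2,9)$ one has $h=H-\delta$, and $K=3H-8\delta$ is ample on $S^{[2]}$. For $(r,d)=(4,6)$ and $\gamma=(11,6)$ one finds $\mu(K)\geq3$. We do not know whether $\Mb_{12,9}$ and $\Mb_{14,6}$ are uniruled.
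\end{oss}

\section{Rational curves on the Hilbert schemes $S^{[3]}$ and $S^{[4]}$}\label{rationalcurves}

A morphism $\PP^1\to X$ corresponds to a curve $\Gamma\subset S\times\PP^1$ which is finite and flat of degree $r$ over $\PP^1$. We show that the covers attached to the curves $\ell$ of Proposition \ref{hilb} behave like general ones.

\begin{lem}\label{deform}
Let $\nu:\Gamma\to S$ be either the inclusion of a member of $|H|$, or the projection from the curve attached to a morphism $\PP^1\to X$ of degree $20$ on $H$. Then the forgetful map from deformations of $(S,H,\Gamma,\nu)$ to deformations of $\Gamma$ is smooth.
\end{lem}
\begin{proof}
The image cycle of $\Gamma$ is an integral curve $C\in|H|$. So the map $\OO_S\to\nu_*\OO_\Gamma$ has cokernel of finite length, and its kernel $\mathcal I$ has finite colength in $\OO_S(-C)$. Moreover $R^1\nu_*\OO_\Gamma=0$; in the second case this holds because $\OO_\Gamma$ is a quotient of $\OO_{S\times\PP^1}$. By (\ref{vanishing}) we have $H^2(T_S\otimes\mathcal I)=0$. It follows that $H^1(S,T_S)\to H^1(\Gamma,\nu^*T_S)$ is surjective.

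Suppose that a deformation of $\Gamma$ has been lifted across a small extension, and lift the deformation of $S$ arbitrarily. The obstruction to lifting $\nu$ lies in $H^1(\nu^*T_S)$, and by the surjectivity we can cancel it by changing the lift of $S$. The determinant of $R\nu_*\OO_\Gamma$ then lifts $H$.
\end{proof}

Thus the space of pairs consisting of a surface $S$ and a morphism $\PP^1\to S^{[r]}$ of class $(20,2r+3)$ is smooth over the stack of degree $r$ covers of $\PP^1$, at all points with $S$ very general. A closed condition of codimension $c$ on covers therefore has codimension at least $c$ among the morphisms to a fixed very general $S^{[r]}$.

Let $\Omega\subset\widehat S^{(r)}$ be the set of cycles supported at exactly $r-1$ points. The fibres $\ell$ of $E$ over $\Omega$, with their parametrizations, form an open subset of the space of morphisms, because their deformations are again contracted by $L_r$. So the codimension statement applies to them.

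\begin{lem}\label{trigonal}
Let $r=3$. Over a big open subset of $\Omega$ we have $T|_\ell\cong\OO(4)\oplus\OO(5)$.
\end{lem}
\begin{proof}
Write $T|_\ell=\OO(a)\oplus\OO(b)$ with $a\leq b$ and $a+b=9$. By \cite{Mir}, flat triple covers with a given bundle $T$ correspond to sections of $\Sym^3T\otimes\det T^\vee$. In terms of local generators $z,w$ of the trace zero summands $\OO(-a),\OO(-b)$, the multiplication satisfies
\[
z^2=2(\alpha_1^2-\alpha_2\alpha_4)+\alpha_1z+\alpha_2w,\qquad
zw=\alpha_2\alpha_3-\alpha_1\alpha_4-\alpha_4z-\alpha_1w,
\]
where $\alpha_2$ is a section of $\OO(2a-b)$.

Suppose $b\geq7$. Then $\alpha_2=0$, and the line subbundle spanned by $z+\alpha_1$ is an ideal. It defines a flat double cover $\Gamma'\subset\Gamma$, hence a morphism $\PP^1\to S^{[2]}$ of class $(x,b)$ with $x\leq20$. This is impossible, as $H-3\delta$ is nef.

So $(a,b)$ is $(4,5)$ or $(3,6)$. In both cases $H^1(\ell,\Sym^3T\otimes\det T^\vee)=0$, so the stack of covers is smooth over the stack of rank two bundles on $\PP^1$. In the latter the type $(3,6)$ has codimension $h^1(\OO(-3))=2$.
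\end{proof}

\begin{lem}\label{tetragonal}
Let $r=4$ and let $\ell$ be general. Then $\Gamma$ is smooth and connected, and
\[
T|_\ell\cong\OO(3)\oplus\OO(4)^{2},\qquad F|_\ell\cong\OO(5)\oplus\OO(6).
\]
\end{lem}
\begin{proof}
The divisor $E$ is not the divisor of nonreduced subschemes of $S$, so $\Gamma\to\PP^1$ is generically \'etale. Any generically \'etale cover coming from a morphism $\PP^1\to X$ is a limit of smooth covers. Indeed, over a small disc around each branch point we can move the map to $X$ until it is transverse to the divisor of nonreduced subschemes, and then glue with the unchanged cover outside the discs. By Lemma \ref{deform}, the general $\Gamma$ is therefore smooth.

All components of $\Gamma$ but one have the form $\{u\}\times\PP^1$, because the image cycle in $S$ is integral. Removing such a component from a smooth $\Gamma$ would give a curve of class $(20,11)$ on $S^{[3]}$, on which $L_3$ is negative. So $\Gamma$ is connected, of genus $8$.

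For the splitting types in the statement, $\Sym^2T\otimes F^\vee$ is globally generated and $H^0(T^\vee)=0$. A general section of $\Sym^2T\otimes F^\vee$ then defines a smooth connected cover with these types \cite[Theorem 4.5]{CE}. Balanced splitting is an open condition and the Hurwitz space is irreducible, so the general cover has these types. We conclude by Lemma \ref{deform}.
\end{proof}

The next proof uses the vector bundles of Lazarsfeld \cite{La} and Mukai.

\begin{lem}\label{interpolation}
Let $(r,d)=(4,5)$. For general $\ell$ and $D$ we have $M|_\ell\cong\OO(-3)^3$.
\end{lem}
\begin{proof}
Fix a general $\ell$. For $j=1,2$ define a vector bundle $\EE_j$ of rank $j+1$ on $S$, with $c_1(\EE_j)=H$, by
\[
\EE_j^\vee=\ker\big(H^0(\OO_\ell(j))\otimes\OO_S\to\nu_*\OO_\Gamma(j)\big),
\]
where $\OO_\Gamma(j)$ is pulled back from $\ell$. By Lemma \ref{tetragonal} the map is bijective on global sections. Hence $H^0(\EE_j^\vee)=H^1(\EE_j^\vee)=0$.

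A reflexive subsheaf of a trivial bundle with $c_1\geq0$ is trivial. So every nonzero subsheaf of $\EE_j^\vee$ has $c_1\leq-H$, and $\EE_j$ is stable. Its Mukai vector $(j+1,H,s)$ thus satisfies $20-2(j+1)s\geq-2$, and $h^0(\EE_j)=j+1+s\leq7$. By stability, every nonzero section has finitely many zeros. Since four points of $S$ depend on $8$ parameters, we obtain:
\begin{itemize}
\item[$(*)$] no nonzero section of $\EE_1$ or $\EE_2$ vanishes at four general points.
\end{itemize}

Put $\BB_j=\EE_j^\vee(H)$. Its sections are the sections of $H\boxtimes\OO(j)$ on $S\times\ell$ which vanish on $\Gamma$. By Lemma \ref{independent}, for a general set $D'$ of at most five points $M_{D'}|_\ell$ is a vector bundle of degree $-9$, and
\[
H^0(\ell,M_{D'}|_\ell(j))=H^0(S,\BB_j\otimes\mathcal I_{D'}).
\]
Let $D'$ consist of four general points. Since $\BB_1\cong\EE_1$, this space is zero for $j=1$ by $(*)$. As $M_{D'}|_\ell$ has rank $4$, it must be $\OO(-2)^3\oplus\OO(-3)$. Hence $U=H^0(\BB_2\otimes\mathcal I_{D'})$ has dimension $3$.

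We claim that $U$ generates $\BB_2$ at a general point. Suppose not, and let $\BB'\subset\BB_2$ be the saturation of the subsheaf generated by $U$. It has rank at most $2$ and three independent sections, so it is not trivial and $c_1(\BB')>0$. By stability of $\BB_2$, it has rank $2$ and $c_1(\BB')=H$. Thus $\BB'$ is the kernel of an element $\psi\in\operatorname{Hom}(\BB_2,H)=H^0(\EE_2)$, unique up to a scalar.

The section $\psi$ depends symmetrically on the four general points, so it vanishes at all of them or at none. By $(*)$ it vanishes at none. Then $\BB'$ is a subbundle near $D'$, and the elements of $U$ vanish on $D'$ as sections of $\BB'$. The wedge product of two general ones defines a member of $|H|$ which is singular at the four points. But integral curves of geometric genus at most $7$ on a K3 surface depend on at most $7$ parameters, whereas $D'$ depends on $8$. This proves the claim.

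Consequently no nonzero element of $U$ vanishes at a fifth general point. So $H^0(M_D|_\ell(2))=0$. Since $M_D|_\ell$ has rank $3$ and degree $-9$, the lemma follows.
\end{proof}

\section{Semistability of the sheaves $M$, $F$ and $G$}\label{semistability}

The polarization is not represented by a line bundle on the generic K3 surface, and this restricts the ranks of canonically defined subsheaves of $M^\vee$ and $G$. We measure the obstruction on the moduli space of curves, in the spirit of Mestrano and Ramanan \cite{MR}.

\begin{lem}\label{brauer}
Let $d\geq0$ and $r+d\leq10$, and let $P$ be $X$ or $\PP(T)$. For any movable class on $P$, the ranks of the maximal destabilizing subsheaves of $M^\vee$ and $G$ on $P$ are divisible by $\gcd(12,r,d)$.
\end{lem}
\begin{proof}
Let $\Bbbk$ be the function field of the moduli space of triples $(S,H,D)$, with $D$ unordered. The general polarized surface has no automorphisms, so $S$, $D$, $X$ and $T$ are defined over $\Bbbk$. A very general triple is identified with the geometric generic one by an isomorphism of fields $\mathbb C\cong\overline\Bbbk$. We may therefore work over $\overline\Bbbk$.

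Choose isomorphisms of $H$ with its Galois conjugates. They satisfy the cocycle condition up to a $2$-cocycle $\alpha$ with values in $\overline\Bbbk^*$. They induce semilinear Galois actions on $G$ and $M^\vee$, twisted by $\alpha$ and $\alpha^{-1}$ respectively. The Galois group fixes the classes $H$, $\delta$ and $\xi$. So it preserves slopes, and hence the maximal destabilizing subsheaves.

Let $\varrho$ be the rank of one of these subsheaves. At the generic point of $P$, its determinant is a line with an action twisted by $\alpha^{\pm\varrho}$. Tensoring $\Sym^\varrho M^\vee$ with this line or its dual gives an untwisted semilinear action, which has a nonzero invariant vector by Galois descent. So the projective space of curves through $Z\cup D$ contains a hypersurface of degree $\varrho$ defined over $\Bbbk(P)$. As $\Bbbk(P)$ is purely transcendental over $\Bbbk(X)$, we can specialize it to one defined over $\Bbbk(X)$.

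Let $\mathcal P$ parameterize tuples $(S,C',x_1,\dots,x_{r+d})$, where $S$ lies in a sufficiently small dense open subset of its moduli space, $C'\in|H|$ is irreducible and at worst nodal, and the $x_i$ are distinct smooth points of $C'$. The hypersurface gives a divisor $\mathcal D\subset\mathcal P$ which is invariant under $\mathfrak S_r\times\mathfrak S_d$. It has degree $\varrho$ on a general pencil $\Lambda\subset\mathcal P$ of curves on a fixed $S$ through fixed points $x_i$.

The map from $\mathcal P$ to the stack $\Mb_{11,r+d}$ is birational by Theorem \ref{mukai}. It is smooth by Lemma \ref{deform}, whose proof in this case uses only (\ref{vanishing}). Hence it is an open immersion, and the closure of $\mathcal D$ in the stack also has degree $\varrho$ on $\Lambda$.

By \cite{AC}, the Picard group of the stack is freely generated by $\lambda$, the classes $\psi_i$ and the boundary classes. On $\Lambda$ we have $\lambda=12$, $\delta_{\mathrm{irr}}=84$ and $\psi_i=1$, and the other boundary classes vanish. By the invariance of $\mathcal D$ we get $\varrho\in12\mathbb Z+84\mathbb Z+r\mathbb Z+d\mathbb Z$.
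\end{proof}

\begin{proof}[Proof of Proposition \ref{ss}]
For $(r,d)=(3,6)$ both sheaves have rank $3=\gcd(12,3,6)$, so (i) follows from Lemma \ref{brauer}. The sheaf $G$ does not depend on $D$, so the same lemma with $(r,d)=(4,0)$ shows that $G$ is semistable for $r=4$.

It remains to treat $F$ and $M^\vee$ for $(r,d)=(4,5)$. Let $\gamma=(11,6)$ and $\gamma_0=(1,0)$. Then
\[
11\gamma=6\ell+\gamma_0 .
\]
The class $20\gamma_0$ is represented by the covering curves on which three general points are fixed and the fourth moves along a general member of $|H|$. A saturated subsheaf $N$ is a subbundle at the general point of $E$. So the inclusion of $\det N$ in the corresponding exterior power is nonzero on a general $\ell$.

Let $N\subset F$ be saturated of rank one. The bundle $F$ is trivial on the covering curves, so $N\cdot\gamma_0\leq0$. Lemma \ref{tetragonal} gives $N\cdot\ell\leq6$. Thus the integer $N\cdot\gamma$ is at most $36/11$, hence at most $3$, which is the slope of $F$. So $F$ and $F^\vee$ are semistable.

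Let $N\subset M^\vee$ be saturated of rank $\varrho\in\{1,2\}$. The quotient $M^\vee/N$ is generically generated by global sections, so $c_1(N)\cdot\gamma_0\leq c_1(M^\vee)\cdot\gamma_0=1$. Lemma \ref{interpolation} gives $c_1(N)\cdot\ell\leq3\varrho$. Thus the integer $c_1(N)\cdot\gamma$ is at most $(18\varrho+1)/11$. It is at most $1$ for $\varrho=1$ and at most $3$ for $\varrho=2$. In both cases the slope of $N$ is less than $5/3$, which is the slope of $M^\vee$.
\end{proof}

\section{A divisor class which is not pseudoeffective}\label{nonpsef}

In this section $r=3$ and $L=L_3$. Put $T'=T(2H-5\delta)$, so that $c_1(T')=W$. The class in Proposition \ref{np} is the tautological class $\xi'$ of $\PP(T')=\PP(T)$.

\begin{lem}\label{chern}
We have $c_2(T')\cdot W\cdot L^3=10800$.
\end{lem}
\begin{proof}
The nested Hilbert scheme $S^{[2,3]}$ has degree $3$ over $S^{[3]}$. It is the blow-up of $S\times S^{[2]}$ along the universal subscheme. The pull-back of $T$ to it has Chern roots $e$ and $\delta_2$, where $e$ is the exceptional divisor and $\delta_2$ is the class $\delta$ of $S^{[2]}$. On the universal subscheme over $S^{[2]}$, the class $\delta_2$ is that of the ramification divisor $\PP(\Omega^1_S)$. So $c_2(T)$ pulls back to the class of the fourfold $Q$ of pairs of ideals $I_3\subset I_2$ supported at a single point.

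Let $\mm$ be the ideal of that point, and put $\zeta=c_1(\mm/I_2)$ and $\tau=c_1(I_2/I_3)$. The fourfold $Q$ is the bundle $\PP(I_2/\mm I_2)$ over $\PP(\Omega_S^1)$. We have $\zeta^2=-c_2(S)$, and $I_2/\mm I_2$ has Chern roots $2\zeta$ and $-\zeta$. Hence $\sigma=\zeta+\tau=-\delta|_Q$ satisfies $\sigma^2=3\zeta\sigma$. The class $H|_Q$ is three times the pull-back of the polarization of $S$. Therefore, on $Q$,
\[
H^4=H^3\delta=H\delta^3=0,\qquad H^2\delta^2=9\cdot20\cdot3=540,\qquad\delta^4=27\zeta^3\sigma=-648 .
\]
In $WL^3=(4H-9\delta)(9H-20\delta)^3$ the coefficients of $H^2\delta^2$ and $\delta^4$ are $86940$ and $72000$. So
\[
c_2(T)\cdot WL^3=\tfrac13(86940\cdot540-72000\cdot648)=97200 .
\]

Next, $c_2(T')=c_2(T)+\frac14(W^2-\delta^2)$. We have $q(W,L)=0$, $q(L)=20$, $q(\delta,L)=80$ and $q(\delta,W)=36$. The Fujiki relation gives $W^3L^3=0$ and
\[
\delta^2WL^3=2\cdot36\cdot3\cdot80\cdot20=345600 .
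\]
Hence $c_2(T')\cdot WL^3=97200-86400=10800$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{np}]
We first construct a curve class over the divisor $E$. The map $(x,y)\mapsto2x+y$ identifies $\Omega$ with the complement of the diagonal in $\widehat S\times\widehat S$. Over $\Omega$, the divisor $E$ is the bundle $\PP(\mathrm{pr}_1^*\Omega^1_{\widehat S})$, with tautological class $-W$. The class $L$ comes from an ample class on $\widehat S\times\widehat S$.

Let $B\subset\widehat S\times\widehat S$ be a general complete intersection of three members of $|jL|$, with $j$ large and divisible. It lies in the big open set of Lemma \ref{trigonal}. Let $\Sigma\subset E$ be the ruled surface over $B$. Its numerical class in $X$ is $2j^3WL^3$. Since $\widehat S\times\widehat S$ is not uniruled, its cotangent bundle is nef on $B$ by Miyaoka's generic semipositivity theorem \cite{Miy}. So $-W$ is nef on $\Sigma$, and $W^2\cdot\Sigma=0$ because $K_{\widehat S}$ is trivial.

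On every fibre $\ell$ of $\Sigma$ we have $T'|_\ell\cong\OO\oplus\OO(-1)$. Hence there is an exact sequence
\[
0\to N\to T'|_\Sigma\to\OO_\Sigma(W)\otimes N^{-1}\to0,
\]
where $N$ is pulled back from a line bundle on $B$, of degree $-a$ say. By Lemma \ref{chern},
\[
a=N\cdot W=c_2(T')\cdot\Sigma=21600\,j^3>0 .
\]
So the class $\beta=-W|_\Sigma+2a\ell$ is nef on $\Sigma$. It satisfies $N\cdot\beta=-a$ and $W\cdot\beta=-2a$.

Regard $\beta$ as a curve class on the section of $\PP(T'|_\Sigma)$ defined by the quotient in the exact sequence. This section has normal bundle $W-2N$, which has degree $0$ on $\beta$. So $\beta$ is nonnegative on every effective divisor of the threefold $\PP(T'|_\Sigma)$. As $B$ varies, these threefolds sweep out a dense subset of the preimage $\widetilde E\subset\PP(T)$ of $E$. Hence $\beta$ is nonnegative on all prime divisors of $\PP(T)$ other than $\widetilde E$. Moreover
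\[
\xi'\cdot\beta=(W-N)\cdot\beta=-a,\qquad\widetilde E\cdot\beta=-4a .
\]

Suppose now that $\xi'$ is pseudoeffective. By Lemma \ref{subtract}, so is
\[
\xi'-\tfrac14\widetilde E=\xi-\tfrac12\delta .
\]
Let $\overline\ZZ\subset\PP(T)$ be the closure of the divisor in Theorem \ref{covers}. It is a prime divisor of class $3\xi-\delta$. Take a general point $u\in S$ and a general complete intersection curve $B'\subset S^{[2]}$; no member of $B'$ contains $u$. The pairs $(u,Z'\cup\{u\})$ with $Z'\in B'$ form a curve $\beta'\subset\overline\ZZ$, and these curves sweep out a dense subset of $\overline\ZZ$.

The map $\pi$ is \'etale along $\beta'$, so $\xi\cdot\beta'=0$, while $\delta\cdot\beta'>0$. By Lemma \ref{subtract} again,
\[
\big(\xi-\tfrac12\delta\big)-\tfrac12(3\xi-\delta)=-\tfrac12\xi
\]
is pseudoeffective. This is absurd, because this class is negative on the fibres of $\PP(T)\to X$.
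\end{proof}

\end{document}
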